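\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RG}{\R_{\mathcal G}}
\newcommand{\RGe}{\R_{\mathcal G,\exp}}
\newcommand{\RSt}{\R_{\mathrm{St}}}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\re}{Re}
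\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title[O-minimality up to the Stokes curves]{Borel sums of linear differential equations and of Stirling's series are o-minimal up to the Stokes curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y'=A(w)Y$ be a meromorphic linear system at $(\C,0)$ with real formal exponents and exponential part $Q$. We prove that a full punctured neighbourhood of $0$ is a finite union of semialgebraic sets, on each of which the system has a fundamental matrix $Y$ such that $Ye^{-Q}$ is definable in an o-minimal structure. One structure serves for all such systems, and it also defines $\log\Gamma$ on the whole right half-plane.
\end{abstract}

\maketitle

\section{Introduction}

Consider a linear system
\begin{equation}\label{system}
Y'=A(w)Y,
\end{equation}
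where $A$ is an $n\times n$ matrix of meromorphic germs at $0\in\C$. After a ramification of $w$, which we always assume to have been made, it has a formal fundamental matrix $\widehat F(w)\,w^Le^{Q(w)}$. Here $\widehat F$ has entries in $\C[[w]]$, $Q=\diag(q_1,\dots,q_n)$ with $q_a\in w^{-1}\C[w^{-1}]$, and $L$ is a constant matrix commuting with $Q$. We call the eigenvalues of $L$ the \textbf{exponents} of the system. Identifying $\C$ with $\R^2$, we ask whether exponentials are the only source of oscillation, both here and in Stirling's formula:
\begin{itemize}
\item[(a)] Can a punctured neighbourhood of $0$ be cut into finitely many pieces, on each of which $Ye^{-Q}$ is definable in an o-minimal structure for some fundamental matrix $Y$?
\item[(b)] Is $\log\Gamma$ definable on $\{\re z>0\}$ in an o-minimal structure?
\end{itemize}

If $Q=0$, then $\widehat F$ converges, and (a) has a positive answer in $\R_{\an,\exp}$ provided the exponents are real. This observation underlies the use of o-minimality for period maps and regular connections; see Bakker, Klingler and Tsimerman \cite{BKT} and Bakker and Mullane \cite{BM}. In general $\widehat F$ diverges, but it is multisummable outside finitely many \emph{singular directions}. Van den Dries and Speissegger \cite{DS} constructed o-minimal structures $\RG$ and $\RGe$ that define multisums along nonsingular rays, and Padgett and Speissegger \cite{PS} showed that multisums are also definable on small sectors around these rays. In particular, the Stirling function
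\[
\mu(z):=\log\Gamma(z)-\left(z-\tfrac12\right)\log z+z-\tfrac12\log2\pi
\]
is definable in $\RG$ on $\{|z|>1,\ |\arg z|<\alpha\}$ for every $\alpha<\pi/2$. These results miss a sector around each singular direction, so they leave (a) and (b) open.

Along a singular direction, real solutions were studied by Rolin, Sanz and Sch\"afke \cite{RSS} and by Le Gal, Sanz and Speissegger \cite{LSS}. For certain nonlinear systems, they deduce from the independence of the Stokes phenomena that the formal solution satisfies no analytic relation. It follows that every real solution asymptotic to it generates a polynomially bounded o-minimal structure. Neither conclusion can hold in our situation. Stirling's series satisfies the relations given by the functional equations of $\Gamma$. Moreover, the reflection formula reads
\begin{equation}\label{reflection}
\mu(z)+\mu(-z)=-\log\left(1-e^{\pm2\pi iz}\right)\quad\text{for }\pm\im z>0,
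\end{equation}
so $\re\mu(iy)$ is nonzero and exponentially small as $y\to+\infty$. Nevertheless, both questions have a positive answer.
\medskip

\noindent\textbf{Main Theorem.}
\textit{There is an o-minimal expansion $\RSt$ of $\RGe$ with the following properties.}
\begin{enumerate}
\item \textit{For every system \eqref{system} with real exponents, some punctured disc around $0$ is a finite union of semialgebraic sets $W$, each contained in a sector on which there is a fundamental matrix $Y=Fw^Le^Q$ such that $F$ is asymptotic to $\widehat F$, and $F$ and $Ye^{-Q}$ are definable on $W$.}
\item \textit{The restriction of $\log\Gamma$ to $\{\re z>0\}$ is definable.}
\end{enumerate}
\medskip

The sets $W$ are bounded by rays and by \textbf{Stokes curves} $\im(q_a-q_b)=0$. Nothing is assumed about the levels or the Stokes matrices of the system. Thus (1) applies, at infinity, to the Airy and Bessel functions, to the error function and, by Andr\'e \cite{And}, to all $E$-functions. Part (2) shows, for instance, that the Riemann--Siegel theta function is definable in an o-minimal structure.

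The hypothesis on the exponents cannot be dropped, because $w^\alpha$ oscillates for $\alpha\notin\R$. The domain in (2) is optimal up to translation: $\log\Gamma$ is definable on a definable set $X\subseteq\C\setminus(-\infty,0]$ if and only if $\re z$ is bounded below on $X$. Sufficiency follows from $\Gamma(z+1)=z\Gamma(z)$, and necessity from \eqref{reflection}, which would otherwise define $e^{2\pi ix}$ on a half-line. We do not know whether $\RSt$ is model complete.

By Cornalba and Shiffman \cite{CS}, the number of isolated common zeros of entire functions of finite order in several variables need not grow polynomially. The Main Theorem excludes this for the functions above.

\begin{corollary}\label{bezout}
Let $f_1,\dots,f_l$ be entire functions, each of which is $1/\Gamma$ or solves a linear differential equation over $\C(z)$ with real exponents at infinity. There is $\kappa>0$ such that, for all $m,D\in\N$, there is $C>0$ with the following property. For $r\ge1$, every system of polynomial equations of degree at most $D$ in $z_1,\dots,z_m$ and the $f_k(z_j)$ has at most $Cr^{\kappa m}$ isolated solutions with $\max|z_j|\le r$.
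\end{corollary}

Here is the plan of the proof. In Section \ref{adapted} we choose a sum of $\widehat F$ on each region between Stokes curves and reduce the Main Theorem to the definability of these sums. In Section \ref{reduce} we reduce this to the quasianalyticity of certain algebras of germs. The criteria of \cite{RSW,RS} are not available, since they require quasianalyticity at all nearby points as well and imply polynomial boundedness. We show instead that quasianalyticity at the origin suffices for Khovanskii's method. Section \ref{stokes} contains the main step. From \cite{RSS,LSS} we take the idea of testing a formal relation on the two lateral sums and separating the resulting exponentials along a generic ray. There this shows that no relation exists. Here it shows that every relation is preserved by each factor in a certain decomposition of the Stokes matrix. The derivations we use for this are a form of \'Ecalle's alien derivations \cite{Eca}, and their grading is that of Ramis's exponential torus \cite{MR}. Quasianalyticity follows in Section \ref{final}.

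\section{Reduction to adapted sums}\label{adapted}

All sectors have vertex $0$ and small radius. A function is \textbf{flat} if its asymptotic expansion, or its Taylor series, at $0$ is zero. The structure $\RG$ is generated by certain $C^\infty$ functions on the cubes $[0,1]^m$, which we call its \textbf{primitives}.

\begin{fact}[\cite{DS} and Section 4 of \cite{PS}]\label{RG}
\begin{enumerate}
\item $\RG$ is a polynomially bounded o-minimal expansion of $\R_{\an}$, and $\RGe$ is model complete.
\item Every primitive extends holomorphically, with all derivatives bounded, to a polysector $\{0<|w_i|<r,\ |\arg w_i|<\delta\}$ with $r>1$, and this extension is definable in $\RG$.
\item If a series is multisummable in the direction $\theta$, its sum is definable in $\RG$ on some sector bisected by $\theta$.
\end{enumerate}
\end{fact}

\subsection*{Stokes data}
Fix a direction $\theta$ and put $q_{ab}:=q_a-q_b$. Let $\Omega$ be the set of pairs $(a,b)$ such that $q_{ab}\ne0$ and the leading term of $q_{ab}$ is negative on the ray $\arg w=\theta$. This is a strict partial order, and $\theta$ is \textbf{singular} if $\Omega\neq\emptyset$. Let $\fs$ be the nilpotent algebra of all matrices supported on $\Omega$, and put $\cS:=I+\fs=\exp\fs$.

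\begin{fact}[\cite{MR}; Chapters 7 and 8 of \cite{vdPS}]\label{sums}
The series $\widehat F$ is multisummable in every nonsingular direction. Its sums in the directions slightly greater than $\theta$, respectively slightly smaller, extend to a single holomorphic matrix $F^+$, respectively $F^-$, asymptotic to $\widehat F$ on a sector bisected by $\theta$. The matrices $Y^\pm:=F^\pm w^Le^Q$ are fundamental matrices of \eqref{system}, and $Y^-=Y^+S$ with $S\in\cS$.
\end{fact}

\begin{definition}
A \textbf{Stokes datum} is a tuple $(\theta,Q,L,h,F^\pm,S)$ of one of the following two kinds.
\begin{enumerate}
\item It is given by Fact \ref{sums} for a system with real exponents, and $h(E)=E$.
\item We have $\theta=\mp\pi/2$, $Q=\diag(\pm2\pi i/w,0)$, $L=0$ and $h(E)=-\log(1-E)$. The matrices $F^+,F^-,S$ are unipotent and upper triangular of size $2$. Their upper right entries are $\mu(1/w)$, $-\mu(-1/w)$, $-1$ if $\theta=-\pi/2$, and $-\mu(-1/w)$, $\mu(1/w)$, $1$ if $\theta=\pi/2$.
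\end{enumerate}
For $X\in\fs$ and $g\in\cS$ we set
\begin{equation}\label{NX}
N_X(w):=w^L\big(X_{ab}\,h(e^{q_{ab}(w)})\big)_{(a,b)\in\Omega}\,w^{-L},\qquad F^g:=F^+\,(I+N_{g-I}).
\end{equation}
\end{definition}

For both kinds, $X\mapsto N_X$ is a homomorphism of algebras, $F^I=F^+$ and $F^S=F^-$; for the second kind, the last equality is \eqref{reflection}. Also for both kinds, $F^\pm$ are the sums of one series in the directions on either side of $\theta$, since Stirling's series is odd and $\mu$ is its Borel sum in the directions of the right half-plane. We fix a sector $V$ bisected by $\theta$, so thin and so small that on a slightly larger sector all $e^{q_{ab}}$ with $(a,b)\in\Omega$ are flat and all $F^g$ are holomorphic with the same asymptotic expansion.

\subsection*{Adapted sums}
Let $\Omega$ be any strict partial order on $\{1,\dots,n\}$. A \textbf{sign function} is a map $\eps:\Omega\to\{-,0,+\}$ whose three fibres are transitive. These fibres support subalgebras $\fs^-,\fs^0,\fs^+$ of $\fs$, and we write $X=X_-+X_0+X_+$ accordingly. Factorizations like the following are familiar in the theory of Stokes groups; compare \cite{Lod}.

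\begin{lemma}\label{factor}
Every $g\in\cS$ is uniquely a product $g_-g_0g_+$ with $g_*\in\exp\fs^*$. If $\fz\subseteq\fs$ is a Lie subalgebra stable under the three projections $X\mapsto X_*$, and if $g\in\exp\fz$, then each $g_*$ lies in $\exp\fz$.
\end{lemma}

\begin{proof}
Order the indices so that $\fs$ is upper triangular. The $(a,b)$-entry of $g_-g_0g_+$ is that of $g_{\eps(a,b)}$ plus a polynomial in entries nearer to the diagonal. This gives existence and uniqueness.

Let $\fs_k\subseteq\fs$ consist of the matrices supported on $b-a\ge k$. Suppose that $g=g_-g_0g_+\exp X$ with $g_*\in\exp(\fz\cap\fs^*)$ and $X\in\fz\cap\fs_k$; for $k=1$ we can take $g_*=I$. The group $I+\fs_k$ is central modulo $I+\fs_{k+1}$. So replacing each $g_*$ by $g_*\exp X_*$ gives such an expression for $k+1$. Finally, $\fs_n=0$.
\end{proof}

Given a Stokes datum and a sign function $\eps$, factor $S=S_-S_0S_+$ and define the \textbf{adapted sum}
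\[
F_\eps:=F^{g_\eps},\quad\text{where } g_\eps:=S_-\exp\left(\tfrac12\log S_0\right).
\]
The constant sign functions $+$, $-$ and $0$ give $F^+$, $F^-$ and a median sum in the sense of \cite{Eca}.

\begin{remarks}\label{rmks}
(1) Suppose that a sign function $\eps'$ agrees with $\eps$ wherever $\eps\ne0$. By Lemma \ref{factor}, the $\eps'$-factors $T_-,T_0,T_+$ of $S_0$ lie in $\exp\fs^0$. So $(S_-T_-)T_0(T_+S_+)$ is the $\eps'$-factorization of $S$. Hence $F_{\eps'}=F_\eps\,(I+N_X)$ for some $X$ supported on $\{\eps=0\}$.

(2) The \textbf{conjugate} of a datum is the datum in the direction $-\theta$ obtained by conjugating all coefficients. Its lateral sums $F^\pm$ are $\overline{F^\mp(\bar w)}$, and its Stokes matrix is $\bar S^{-1}=\bar S_+^{-1}\bar S_0^{-1}\bar S_-^{-1}$. This is the factorization for $-\eps$. Since $SS_+^{-1}S_0^{-1/2}=g_\eps$, the adapted sum of the conjugate datum for $-\eps$ is $\overline{F_\eps(\bar w)}$.
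\end{remarks}

The sector $V$ is the union of the semialgebraic sets
\[
V_\eps:=\{w\in V:\ \sgn\im q_{ab}(w)=\eps(a,b)\text{ for all }(a,b)\in\Omega\},
\]
where $\eps$ ranges over the sign functions. We shall prove:

\begin{theorem}\label{th:adapted}
There is an o-minimal expansion $\RSt$ of $\RGe$ that defines the restriction of $F_\eps$ to $V_\eps$, for every Stokes datum and every sign function $\eps$.
\end{theorem}

\begin{proof}[Proof of the Main Theorem from Theorem \ref{th:adapted}]
For (1), finitely many sectors $V$ cover a punctured disc. On each of them, $F_\eps w^Le^Q=Y^+g_\eps$ is a fundamental matrix, and $w^L$ is definable in $\R_{\an,\exp}$ because the exponents are real.

For (2), take the datum of the second kind with $\theta=-\pi/2$ and put $z=1/w$. Then $\im q_{12}=2\pi\re z$. So $\mu$ is definable on the part of the right half-plane where $|z|$ is large and $\arg z$ is near $\pi/2$. Conjugation gives the same near $-\pi/2$, and Fact \ref{RG}(3) covers the remaining directions. On a bounded part of the half-plane, $\log\Gamma(z)=\log\Gamma(z+1)-\log z$ is definable in $\R_{\an,\exp}$.
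\end{proof}

\begin{proof}[Proof of Corollary \ref{bezout}]
By the Main Theorem and the reflection formula, we can write $f_k(z)=G_k\big(z,e^{i\varphi_1(z)},\dots,e^{i\varphi_s(z)}\big)$ on $\C$, where the $G_k$ are definable and the $\varphi_\nu$ are real, definable and bounded by a polynomial in $|z|$. For a suitable $\kappa$, the tuple of integer parts of the numbers $\varphi_\nu(z_j)/2\pi$ takes $O(r^{\kappa m})$ values on the polydisc of radius $r$. The solutions with given integer parts form a member of one definable family, whose parameters are these integers and the coefficients of the equations. By o-minimality, the number of isolated points of its members is bounded.
\end{proof}

\section{Reduction to quasianalyticity}\label{reduce}

\subsection*{The algebras of germs}
A \textbf{chart} for a Stokes datum is a real analytic germ $\pi:(\R^2,0)\to(\C,0)$ of the form
\[
\pi(u,v)=u^{2k}v^{2l}\kappa(u,v),\qquad k+l>0,\quad\kappa(0)\ne0,\quad\arg\kappa(0)=\theta,
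\]
such that for each $(a,b)\in\Omega$ the function $\im q_{ab}\circ\pi$ on $\{\pi\ne0\}$ tends to $-\infty$, stays bounded, or tends to $+\infty$ at the origin. These three cases define a sign function $\eps(\pi)$. The germ $F_{\eps(\pi)}\circ\pi$ is $C^\infty$, because all derivatives of $F_{\eps(\pi)}$ are bounded on $V$.

\begin{definition}
The \textbf{generators} are the following $C^\infty$ germs at the origin:
\begin{enumerate}
\item the real analytic germs;
\item the germs $f(a+\tilde x)$, where $f$ is a primitive of $\RG$ extended as in Fact \ref{RG}(2), $a\in[0,1]^m$, and $\tilde x_i$ is $x_i^2$ if $a_i=0$ and $x_i$ otherwise;
\item the real and imaginary parts of the entries of $F_{\eps(\pi)}\circ\pi$, for all Stokes data and all charts $\pi$.
\end{enumerate}
The \textbf{divided difference} of a smooth germ $f$ in $x_i$ is the smooth germ $(f|_{x_i=x'}-f)/(x'-x_i)$, where $x'$ is a new variable. Let $\cB_m$ be the algebra generated by all $G(x_{i_1},\dots,x_{i_k})$, where $G$ is a generator or an iterated divided difference of one, and $i_1,\dots,i_k\le m$.

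Let $\cA_m$ be the set of germs $f$ at $0\in\R^m$ such that $f-f(0)$ is a component of the solution $y(x)$, $y(0)=0$, of a system
\begin{equation}\label{implicit}
B(x,y)=0,\qquad B\in\cB_{m+M}^M,\quad B(0)=0,\quad\det\partial_yB(0)\ne0,
\end{equation}
for some $M$.
\end{definition}

Divided differences are used for a related purpose by Le Gal \cite{LeG}.

\begin{lemma}\label{closure}
The $\cA_m$ are algebras containing the generators. They are closed under composition, implicit functions, partial derivatives and division by a coordinate (of a germ vanishing on the corresponding hyperplane).
\end{lemma}

\begin{proof}
Sums, products, compositions and implicit functions are obtained by concatenating systems \eqref{implicit}. The last two operations are restrictions of divided differences, so it remains to treat those. By telescoping, the $\cB_m$ are closed under divided differences. Let $y$ solve \eqref{implicit} and put $y':=y|_{x_i=x'}$. Telescoping again,
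\[
0=B_0\cdot(x'-x_i)+\sum_lB_l\cdot(y'_l-y_l),
\]
where $B_0,\dots,B_M$ are tuples from $\cB$ evaluated at $(x,x',y,y')$, and $B_l(0)=\partial B/\partial y_l(0)$ for $l\ge1$. So the divided difference $z$ of $y$ solves the nonsingular system $B_0+\sum B_lz_l=0$. Append this system to those for $y$ and $y'$.
\end{proof}

The rest of this section shows that Theorem \ref{th:adapted} is a consequence of:

\begin{theorem}\label{th:qa}
Every flat germ in $\cA_m$ is zero.
\end{theorem}

We need three known results. A power series is \textbf{normal} if it is a monomial times a unit.

\begin{fact}[Section 2 of \cite{RSW}]\label{normal}
Let $\mathcal D_m\subseteq\R[[x_1,\dots,x_m]]$, for $m\in\N$, be algebras that contain the polynomials and are closed under the formal versions of the operations in Lemma \ref{closure}. Then every nonzero element of $\mathcal D_m$ can be made normal by a procedure which at each step prescribes one of the following families of substitutions, and which terminates whichever member is chosen at each step:
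\begin{itemize}
\item one invertible linear map;
\item one translation $x_i\mapsto x_i+\alpha(x_1,\dots,x_{i-1})$ with $\alpha\in\mathcal D_{i-1}$ and $\alpha(0)=0$;
\item the two maps $x_i\mapsto\pm x_i^k$;
\item the maps $x_j\mapsto x_i(\lambda+x_j)$, for $\lambda\in\R$, together with $x_i\mapsto x_ix_j$.
\end{itemize}
\end{fact}

We apply this to the Taylor series of the germs in $\cA_m$. A sequence tending to $0$ has a subsequence that lifts, under one member of any given family, to a sequence tending to $0$. Hence:
\begin{itemize}
\item[$(\ast)$] If $f\in\cA_m$ is not flat and $x^\nu\to0$ in $\R^m$, there is $\tau\in\cA_m^m$ with $\tau(0)=0$, whose Jacobian is nonzero on a dense set, such that $f\circ\tau$ has a normal Taylor series and a subsequence of $(x^\nu)$ is the image under $\tau$ of a sequence tending to $0$.
\end{itemize}
If Theorem \ref{th:qa} holds for $\cA_{m-1}$, then $f\circ\tau$ is itself a monomial times a unit. Indeed, a germ in $\cA_m$ whose Taylor series is divisible by $x_i$ then vanishes on $\{x_i=0\}$, so Lemma \ref{closure} applies.

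\begin{fact}[Lipshitz and Robinson \cite{LR}]\label{LR}
The field of real Puiseux series in $t$, expanded by the functions that the elements of $\R[[x_1,\dots,x_m]]$ define on $[-t,t]^m$, is o-minimal.
\end{fact}

\begin{fact}[Wilkie \cite{Wil}]\label{wilkie}
An expansion of the real field by total $C^\infty$ functions is o-minimal if, in every quantifier-free definable family of sets, the number of connected components is bounded.
\end{fact}

\subsection*{Local finiteness}
Assume Theorem \ref{th:qa} until the end of this section. Put $\eta(s):=e^{-1/s}$ for $s>0$, so that $s^2\eta'=\eta$. A function of $x\in\R^d$ and of parameters $p$ is of \textbf{type $k$} if it has the form $G(x,\eta(x_1),\dots,\eta(x_k),p)$ with $G\in\cA$. It is defined for small $(x,p)$ with $x_1,\dots,x_k>0$.

\begin{lemma}\label{zeros}
Let $f$ be a $d$-tuple of functions of type $k$. There are $N$ and $\rho>0$ such that, for $|p|<\rho$, the map $f(\cdot,p)$ has at most $N$ nondegenerate zeros with $|x|<\rho$.
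\end{lemma}

\begin{proof}
Let $k=0$, and let $\widehat f$ be the Taylor series of $f$. By Fact \ref{LR} there is $N$ such that, for all $p$ with entries in $t^2\R[[t]]$, the map $\widehat f(\cdot,p)$ has at most $N$ nondegenerate zeros with entries in $t^2\R[[t]]$. The statement ``$x^0,\dots,x^N$ are distinct nondegenerate zeros of $f(\cdot,p)$'' is a conjunction of sign conditions on finitely many germs in $\cA$. Suppose it holds along a sequence tending to $0$. Apply $(\ast)$ to the product of those germs that are nonzero; each of them becomes a monomial times a unit. We may assume that the coordinates of the lifted sequence have constant signs $\sigma_i\in\{-1,0,1\}$. Then the Taylor series of the arc $\tau(t^2\sigma)$ satisfies the same sign conditions, contrary to the choice of $N$.

For $k>0$ we follow Khovanskii \cite{Kho}. Replacing $\eta(x_k)$ by a new variable $y$ turns $f$ into a tuple $H(x,y,p)$ of type $k-1$. Let $\xi$ be the vector field of signed maximal minors of $\partial H/\partial(x,y)$, multiplied by $(x_1\cdots x_{k-1})^2$. Put
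\[
\psi:=y-\eta(x_k),\quad T:=x_k^2\,\xi(y)-y\,\xi(x_k),\quad\varphi:=x_1\cdots x_k\,(\rho^2-|x|^2-y^2).
\]
Then $T$ is of type $k-1$, and $T=x_k^2\,\xi(\psi)$ on $\{\psi=0\}$. By induction, the systems $(H,T)=(c,c')$ and $(H,\varphi)=(c,c'')$ have at most $N'$ and $N''$ small nondegenerate solutions, for all small $p,\rho,c,c',c''$. Fix $\rho$ accordingly, and let $O:=\{x_1,\dots,x_k>0,\ \varphi>0\}$.

Suppose that $H=\psi=0$ has $s$ nondegenerate solutions in $O$. They persist if we replace $H=0$ by $H=c$, where $c$ is a small regular value of $H$ both on $O$ and on $O\cap\{\psi=0\}$. Then $C:=O\cap\{H=c\}$ is a smooth curve, $\xi$ is a nowhere zero tangent field on it, and all zeros of $\psi$ on $C$ are simple. Choose a small regular value $c''>0$ of $\varphi|_C$ such that $C':=C\cap\{\varphi\ge c''\}$ contains our $s$ points. This is a compact curve with at most $N''$ boundary points. The function $\psi$ has finitely many zeros on $C'$, and $T$ has opposite signs at consecutive ones. So $T$ takes every sufficiently small value $c'$ between them. Choosing for $c'$ a regular value of $T|_C$, we obtain $s\le N'+N''$.
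\end{proof}

\begin{lemma}\label{components}
Let $f$ be of type $k$. For all small $p$ and $\rho$, the number of connected components of $\{x:\ x_1,\dots,x_k>0,\ |x|<\rho,\ f(x,p)=0\}$ is bounded independently of $p$ and $\rho$.
\end{lemma}

\begin{proof}
Suppose that this set is a disjoint union of $s$ nonempty relatively closed subsets. Put $\varphi:=x_1\cdots x_k(\rho^2-|x|^2)$, and choose $c>0$ such that $\varphi>c$ somewhere on each of them. We work in the domain $\{x_1,\dots,x_k>0,\ |x|<\rho\}$. For small $\delta>0$, the compact set $\{\delta(\varphi-c)\ge f^2\}$ lies in a small neighbourhood of $\{f=0,\ \varphi\ge c\}$. It therefore splits into $s$ disjoint compact sets, on each of which $\delta(\varphi-c)-f^2$ is positive somewhere and zero on the boundary. For small generic $a\in\R^d$, the function $\delta\varphi-f^2+a\cdot x$ has a nondegenerate critical point in each of them. Its gradient times $(x_1\cdots x_k)^2$ is of type $k$ with parameters $(p,\rho,\delta,a)$, so Lemma \ref{zeros} bounds $s$.
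\end{proof}

\subsection*{Global finiteness}
A \textbf{basic set} is, up to a permutation of coordinates, the zero set of a function of some type $k$ without parameters. Let $X\subseteq\R^m$ and let $\cU$ be an ultrafilter on $\R^m$ containing $X$. Each coordinate $x_i$ has a limit $c_i\in[-\infty,+\infty]$ along $\cU$. Put $\xi_i:=x_i-c_i$ if $c_i$ is finite, and $\xi_i:=1/|x_i|$ otherwise; conversely, $\xi$ determines $x(\xi)$ by $x_i=c_i+\xi_i$ or $x_i=\pm1/\xi_i$.

A \textbf{presentation} of $X$ along $\cU$ is a basic set $Z$ in variables $(\xi,\xi')$ such that, for all small $\rho>0$, the map $(\xi,\xi')\mapsto x(\xi)$ is defined on $Z\cap\{|(\xi,\xi')|<\rho\}$ and its image $X_\rho$ satisfies
\[
X_\rho\subseteq X\quad\text{and}\quad X_\rho\in\cU.
\]
We call $X$ \textbf{presentable} if it has a presentation along every ultrafilter containing it.

\begin{lemma}\label{presentable}
\begin{enumerate}
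\item Presentable sets are closed under finite unions, finite intersections, products with $\R$, permutations of coordinates and projections.
\item The fibres of a presentable set under a coordinate projection have a bounded number of connected components.
\item Every set definable in $\RGe$ is presentable.
\item The graph of the restriction of $F_\eps$ to $V_\eps$ is presentable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For an intersection, take two presentations along $\cU$ with disjoint auxiliary variables $\xi'$ and add the squares of their equations. For a projection, lift the ultrafilter. The other cases are clear.

(2) For each $\cU$ and small $\rho$, the fibres of $X_\rho$ are continuous images of sets as in Lemma \ref{components}. (If $\eta$ is applied to a parameter, regard its value as one more parameter.) So every ultrafilter on $X$ contains a subset of $X$ for which (2) holds. By compactness of the space of ultrafilters, finitely many of these subsets cover $X$.

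(3) Polynomial equations are presentable by clearing denominators, and hence so are semialgebraic sets, by (1). The graph of a primitive is presented by generators of the second kind, together with the semialgebraic conditions defining the cube. The graph of $\exp$ is analytic at finite points and is given by $\xi_2=\eta(\xi_1)$ at both ends. Now use (1) and the model completeness of $\RGe$.

(4) An ultrafilter on the graph is given by an ultrafilter $\cU$ on $V_\eps$. If $w$ has a nonzero limit, then $F_\eps$ is analytic near it. If $w\to0$ and $\arg w$ has a limit other than $\theta$, then $\eps$ is constant and $F_\eps$ is the multisum in the limit direction. In both cases $F_\eps$ is definable in $\RG$ on a set in $\cU$, and (3) applies.

Suppose that $w\to0$ and $\arg w\to\theta$. Blow up the origin of $\R^2$, and then finitely many points above it, so that each rational function $\im q_{ab}$ extends to an analytic map into the real projective line. The lift of $\cU$ converges to a point of the exceptional divisor. In suitable coordinates at this point, $w=u^kv^l\kappa(u,v)$ with $\kappa(0)\ne0$. If $\im q_{ab}$ is infinite at this point, then $1/\im q_{ab}$ vanishes only on the divisor, so it has constant sign on each local component of the complement. Substitute $\pm u^2$ for $u$ if $k>0$, and $\pm v^2$ for $v$ if $l>0$, choosing the signs given by $\cU$. We obtain a chart $\pi$ such that the image of every neighbourhood of $0$ belongs to $\cU$. Thus the conditions $w=\pi(u,v)\neq0$ and $G=(F_{\eps(\pi)}\circ\pi)(u,v)$ give a presentation of the graph $\{G=F_{\eps(\pi)}(w)\}$ along $\cU$; here $w\ne0$ is expressed by a new positive variable equal to $|w|^2$.

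Since $V_\eps\in\cU$, the function $\eps$ agrees with $\eps(\pi)$ wherever the latter is nonzero. By Remark \ref{rmks}(1), $F_\eps=F_{\eps(\pi)}(I+N_X)$ with $X$ supported on $\{\eps(\pi)=0\}$. The corresponding functions $\im q_{ab}$ are bounded on some semialgebraic $W\in\cU$ contained in $V_\eps$. As the exponents are real, $N_X$ is definable on $W$ in $\R_{\an,\exp}$. We conclude by (3) and the constructions in (1), which use one ultrafilter at a time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:adapted} from Theorem \ref{th:qa}]
Let $\RSt$ be the expansion of the real field by all total $C^\infty$ functions with presentable graph. By Lemma \ref{presentable}, its quantifier-free definable sets are presentable, so it is o-minimal by Fact \ref{wilkie}. It defines $\exp$. It defines each primitive of $\RG$, because substituting $4x_i^2/(1+x_i^2)^2$ for $x_i$ makes the primitive total and $C^\infty$. Finally, $V_\eps$ is a finite union of images of semialgebraic $C^\infty$ maps $\gamma:\R^k\to V_\eps$, and the real and imaginary parts of the entries of each $F_\eps\circ\gamma$ are total $C^\infty$ functions with presentable graphs.
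\end{proof}

\section{Independence of Stokes phenomena}\label{stokes}

Let $\Sigma$ be a sector in the $t$-plane bisected by the positive real axis, and let $\Delta\subseteq\C^d$ be a polydisc centred at $0$. We allow ourselves to shrink both finitely many times. Let $\cO_0$ be the ring of holomorphic functions on $\Sigma\times\Delta$ that are definable in $\RG$ and have an asymptotic expansion $\sum_{k\ge k_0}c_k(x)t^k$, with $k_0\in\mathbb Z$, locally uniformly in $x$. It is closed under the derivations $D_i:=\partial/\partial x_i$.

We fix finitely many Stokes data, in directions $\theta_j$, and holomorphic germs
\[
w_j(t,x)=t^{\nu_j}\kappa_j(t,x),\qquad\nu_j\ge1,\quad\kappa_j(0)\neq0,\quad\arg\kappa_j(0)=\theta_j.
\]
We substitute $w_j$ in the $j$th datum and form block diagonal matrices. In this section $\Omega$, $\fs$, $\cS$, $S$, $N_X(t,x)$ and $F^g(t,x)$ refer to these block sums; in particular, $\Omega$ is the disjoint union of the given orders. We assume that, for $(a,b)\in\Omega$ in the $j$th block,
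\begin{equation}\label{polar}
q_{ab}(w_j(t,x))=p_{ab}(t)+\zeta_{ab}(t,x),
\end{equation}
with $p_{ab}\in t^{-1}\C[t^{-1}]$ and $\zeta_{ab}$ holomorphic at $0$. The leading coefficient of $p_{ab}$ is negative. The \textbf{sign} of $p\in t^{-1}\C[t^{-1}]$ is that of $\im p(t)$ for small $t>0$, and $\eps(a,b)$ denotes the sign of $p_{ab}$. This is a sign function, and $g_\eps$ is computed block by block.

Let $U$ be a matrix of differential indeterminates for $D_1,\dots,D_d$, and let $\cO_0\{U\}$ be the ring of differential polynomials in its entries. For $\Psi\in\cO_0\{U\}$ and $g\in\cS$, let $\Psi^g(t,x)$ be the result of substituting $F^g$ for $U$. Its asymptotic expansion does not depend on $g$.

\begin{proposition}\label{key}
Let $\Phi\in\cO_0\{U\}^d$ and $\Psi_0\in\cO_0\{U\}$, and put $J:=\det(D_i\Phi_l)$. Let $x^*(t)$ be defined for small $t>0$, with asymptotic expansion $\widehat x\in(t\C[[t]])^d$. Assume that, on the graph of $x^*$, the map $\Phi^{g_\eps}$ vanishes, $J^{g_\eps}$ is not flat and $\Psi_0^{g_\eps}$ is flat. Then $\Psi_0^{g_\eps}(t,x^*(t))=0$ for small $t>0$.
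\end{proposition}

The proof occupies the rest of this section.

\subsection*{Perturbed solutions}
Multiplying $\Phi$ by a power of $t$, we assume that its coefficients are bounded. Let $\omega$ be the order of $J^g$ along $\widehat x$, and let $P_k$ be the truncation of $\widehat x$ at degree $k$. Then $\Phi^g(t,P_k(t))=O(t^{k+1})$ on $\Sigma$, and the Jacobian matrix $M(t)$ of $\Phi^I$ at $(t,P_{2\omega+1}(t))$ satisfies $M^{-1}=O(t^{-\omega})$.

Suppose that $H(t,x)$ is holomorphic and $H-\Phi^I=O(t^{2\omega+2})$, uniformly for $x$ near $0$. For small $t$, the map $x\mapsto x-M^{-1}H(t,x)$ has derivative $O(t)$ on the ball
\begin{equation}\label{ball}
|x-P_{2\omega+1}(t)|\le|t|^{\omega+1}
\end{equation}
and moves its centre by $O(t^{\omega+2})$. So $H$ has exactly one zero in this ball. This zero is holomorphic in $t$ and in any holomorphic parameters, and the Jacobian determinant of $H$ there has the size of $|t|^\omega$.

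Let $x^g(t)$ be the zero of $\Phi^g$. Comparison with $P_k$ for large $k$ shows that it has the asymptotic expansion $\widehat x$. By uniqueness, $x^*=x^{g_\eps}$ for small $t>0$. Put
\[
\cO:=\cO_0[\log t,\ t^\alpha:\alpha\in\R],\qquad\cR:=\cO\{U\}[1/J],
\]
and write $\Psi[g](t):=\Psi^g(t,x^g(t))$ for $\Psi\in\cR$. Let $\cI$ be the ideal of all $\Psi\in\cR$ with $\Psi[I]=0$.

\begin{lemma}\label{dichotomy}
If $\Psi\in\cI$, then $\Psi[S]=0$. If $\Psi\notin\cI$, then $|\Psi[I](t)|\ge|t|^C$ for some $C$ and all small $t\in\Sigma$. In particular, $\Psi_0\in\cI$.
\end{lemma}

\begin{proof}
Let first $\Psi\in\cO_0\{U\}$. Then $\Psi[g]$ has an expansion in $\C((t))$ that is independent of $g$. Suppose this expansion is zero. Let $t\to0$ on a ray $\arg t=\phi$ with $\phi>0$ small, and let $x$ lie in the ball \eqref{ball}. Then $\arg w_j\to\theta_j+\nu_j\phi$, a direction in which $F^+$ is the multisum. By Fact \ref{RG}(3), $x^I$ and $\Psi[I]$ are definable in $\RG$ on this ray near $0$. Since $\RG$ is polynomially bounded, $\Psi[I]$ vanishes there, hence everywhere by analytic continuation. A ray with $\phi<0$ gives $\Psi[S]=0$ in the same way.

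In general, $\Psi$ times a power of $J$ is a finite sum $\sum t^\alpha(\log t)^k\Psi_{\alpha k}$ with $0\le\alpha<1$ and $\Psi_{\alpha k}\in\cO_0\{U\}$. If all $\Psi_{\alpha k}[I]$ are flat, then $\Psi[I]=\Psi[S]=0$. Otherwise $\Psi[I]$ is equivalent to a nonzero multiple of some $t^\alpha(\log t)^k$ with $\alpha\in\R$.
\end{proof}

\subsection*{Expansion in exponentials}
Let $E=(E_{ab})_{(a,b)\in\Omega}$ be new variables. For $X\in\fs$, let $N_X(t,x,E)$ be obtained from \eqref{NX} by replacing $e^{q_{ab}}$ with $E_{ab}e^{\zeta_{ab}}$. Its entries lie in $\cO[[E]]$, have no constant term and converge for small $E$. Let $a_X$ be the continuous $\cO[[E]]$-linear derivation of $\cR[[E]]$ that commutes with the $D_i$ and satisfies $a_XU=UN_X$. Since $J$ is invertible, there are unique $c_i\in\cR[[E]]$ such that
\[
\delta_X:=a_X-\sum_ic_iD_i\quad\text{satisfies}\quad\delta_X\Phi=0.
\]
The derivation $\delta_X$ is linear in $X$ and raises the order in $E$.

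Let $\Pi$ be the monoid of all sums $\beta\cdot p:=\sum\beta_{ab}p_{ab}$ with $\beta\in\N^\Omega$. Each element of $\Pi$ comes from only finitely many $\beta$, because all $\re p_{ab}(t_0)$ are negative for a small $t_0>0$. So the formal sums $\sum_{q\in\Pi}\Psi_qe^q$ with $\Psi_q\in\cR$ form a ring $\widehat\cR$, and $E_{ab}\mapsto e^{p_{ab}}$ defines a homomorphism $\cR[[E]]\to\widehat\cR$. The derivations $a_X$ and $\delta_X$ descend to $\widehat\cR$. Let $\widehat\cI\subseteq\widehat\cR$ be the ideal of sums with all coefficients in $\cI$.

The next lemma is our version of the dominance argument in \cite[Section 6]{LSS}.

\begin{lemma}\label{independence}
For $\Psi\in\cR$ and $X\in\fs$, we have $\Psi[\exp X]=0$ if and only if $\exp(\delta_X)\Psi\in\widehat\cI$.
\end{lemma}

\begin{proof}
Substitute $F^I\exp(sN_X(t,x,E))$ for $U$, where $|s|<2$ and $|E_{ab}|<|t|^K$. For large $K$ this changes $\Phi^I$ by $O(t^{2\omega+2})$, so there is a unique zero in the ball \eqref{ball}. Let $f(t,E,s)$ be the value of $\Psi$ at this zero. It is holomorphic, and bounded by $|t|^{-C}$ for some $C$ and small $t$. By the chain rule, $\partial_s^kf$ is the value of $\delta_X^k\Psi$. For $s=0$, the matrix is $F^I$ and the zero is $x^I$. Write $\exp(\delta_X)\Psi=\sum\Psi_\beta E^\beta$ in $\cR[[E]]$. Taylor's formula in $s$ shows that the Taylor coefficients of $f(t,\cdot,1)$ are the $\Psi_\beta[I](t)$. We may substitute the flat functions $e^{p_{ab}(t)}$ for the $E_{ab}$. Together with Cauchy's inequalities, this gives
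\begin{equation}\label{expansion}
\Psi[\exp X]=\sum_\beta\Psi_\beta[I]\,e^{\beta\cdot p},\qquad|\Psi_\beta[I]|\le|t|^{-C-K|\beta|},
\end{equation}
for small $t\in\Sigma$, with absolute convergence. Put $\Psi_q:=\sum_{\beta\cdot p=q}\Psi_\beta$. If all $\Psi_q$ lie in $\cI$, then $\Psi[\exp X]=0$.

Conversely, suppose that some $\Psi_q$ is not in $\cI$. As $\Pi$ is countable, there is a ray in $\Sigma$ on which the leading term of $q'-q$ has nonzero real part for all distinct $q,q'\in\Pi$. Write $q\prec q'$ if this real part is negative, so that $e^{q'-q}$ is flat on the ray. This is a total order compatible with addition, and $0\prec p_{ab}$. By Dickson's lemma it is a well-order. Let $q$ be least such that $\Psi_q\notin\cI$.

The terms of \eqref{expansion} with $\beta\cdot p\prec q$ add up to zero. By Dickson's lemma again, the set $\{\beta:\ q\prec\beta\cdot p\}$ has finitely many minimal elements $\gamma$ for the componentwise order. The sum of its terms is therefore at most
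\[
\sum_\gamma|t|^{-C-K|\gamma|}\,|e^{\gamma\cdot p}|\prod_{(a,b)\in\Omega}\left(1-|t|^{-K}|e^{p_{ab}}|\right)^{-1}
\]
in absolute value. Hence $e^{-q}\Psi[\exp X]-\Psi_q[I]$ is flat on the ray. By Lemma \ref{dichotomy}, $\Psi_q[I]$ is not flat there, so $\Psi[\exp X]\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Put $\fz:=\{X\in\fs:\ \delta_X\widehat\cI\subseteq\widehat\cI\}$. We check the hypotheses of Lemma \ref{factor} for $\fz$ and $S$.

First, $\fz$ is a Lie subalgebra. Over $\widehat\cR$ we have $[N_X,N_Y]=N_{[X,Y]}$, so $[a_X,a_Y]=a_{[X,Y]}$. Therefore $[\delta_X,\delta_Y]-\delta_{[X,Y]}$ is an $\widehat\cR$-linear combination of the $D_i$. It annihilates $\Phi$, so it is zero.

Second, $\fz$ is stable under the projections $X\mapsto X_*$. Write $\delta_X=\sum_qe^q\delta_{X,q}$, where the $\delta_{X,q}$ are derivations of $\cR$. Then $X\in\fz$ if and only if every $\delta_{X,q}$ preserves $\cI$. The entry $X_{ab}$ contributes only to those $q$ that are positive integer multiples of $p_{ab}$, and these have sign $\eps(a,b)$. So $\delta_{X_*}$ is the sum of the terms $e^q\delta_{X,q}$ with $q$ of sign $*$.

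Third, $X:=\log S$ lies in $\fz$. By Lemmas \ref{dichotomy} and \ref{independence}, $\exp(\delta_X)$ maps $\cI$, and hence $\widehat\cI$, into $\widehat\cI$. So does $\delta_X=\sum_{k\ge1}(-1)^{k-1}(\exp(\delta_X)-1)^k/k$, since each coefficient receives only finitely many contributions from this sum.

By Lemma \ref{factor}, $S_-$ and $S_0$ belong to the group $\exp\fz$. Thus $g_\eps=\exp Y$ for some $Y\in\fz$. As $\Psi_0\in\cI$, we get $\exp(\delta_Y)\Psi_0\in\widehat\cI$, and Lemma \ref{independence} gives $\Psi_0[g_\eps]=0$.
\end{proof}

\section{Completing the proof}\label{final}

It remains to prove Theorem \ref{th:qa}. We use induction on $m$ and, as in \cite{RSS}, deduce the general case from the case of one variable.

Let $f\in\cA_m$ be flat, say $f=y_1$ for the solution $y$ of a system \eqref{implicit}. After adding unknowns equal to the $x_i$, we may assume that $B$ is a polynomial in $x$ whose coefficients are germs from $\cB$ in $y$ alone. Let $\widehat y$ be the Taylor series of $y$. Consider the linear forms $y_i$ and $y_i-y_j$. Let $\Lambda\subseteq\R^M$ be the common kernel of those that vanish at $\widehat y$, let $\ell$ be the product of the others, and put $\Lambda^\circ:=\Lambda\cap\{\ell\ne0\}$.

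Since $\partial_yB(0)$ is invertible, we can select $d:=\dim\Lambda$ components of $B$ that form a nonsingular system $B'$ in the unknown $y\in\Lambda$. Its solution $y^*$ has components in $\cA_m$. By uniqueness of formal solutions, its Taylor series is $\widehat y$. Hence
\[
r(x):=B(x,y^*(x))
\]
is flat, while $\ell\circ y^*$ is not. \emph{It suffices to show that $r=0$.} Indeed, then $y=y^*$ takes values in $\Lambda$, where $y_1$ vanishes.

On $\Lambda^\circ$, the pattern of equalities among the coordinates is constant. We can therefore apply Hermite's formula for divided differences with repeated nodes, one variable at a time. It shows:
\begin{itemize}
\item[$(\ast\ast)$] On $\R^m\times\Lambda^\circ$ near $0$, each component of $B$ is a polynomial in $x$, $y$, $1/\ell$ and finitely many functions $(\partial^\alpha G)(y_{i_1},\dots,y_{i_k})$, where $G$ is a generator.
\end{itemize}
Each coordinate is either identically zero or nowhere zero on $\Lambda^\circ$. Every derivative of a generator is analytic on the set where prescribed arguments are zero and the others are nonzero. So $B$ is analytic on $\R^m\times\Lambda^\circ$ near $0$.

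\subsection*{The case $m=1$}
We write $t$ for the variable. It suffices to treat $t>0$, since we can replace $t$ by $-t$. Identify $\Lambda$ with $\R^d$, let $P$ be the truncation of $\widehat y$ at a large degree $N$, and substitute
\[
y=P(t)+t^Nx,\qquad x\in\C^d.
\]
The curve $y^*$ corresponds to a curve $x^*$ with an expansion in $(t\R[[t]])^d$. Each factor of $\ell$ becomes a power of $t$, independent of $N$, times a real analytic unit in $(t,x)$.
\medskip

\noindent\textbf{Claim.} \textit{There are data as in Section \ref{stokes} such that, for real $x$ and $t>0$, each component of $B$ equals $\Psi^{g_\eps}(t,x)$ for some $\Psi\in\cO_0\{U\}$.}
\medskip

Granting the claim, let $\Phi$ correspond to $B'$. Its Jacobian along $x^*$ has order $Nd$, so it is not flat. Proposition \ref{key}, applied to each component of $B$, gives $r(t)=0$ for small $t>0$.

\begin{proof}[Proof of the claim]
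We go through the functions in $(\ast\ast)$. The functions $t$, $y_i$ and $1/\ell$ lie in $\cO_0$, and so do those coming from analytic generators.

Consider a generator $f(a+\tilde x)$. Each squared argument is either zero or an even power of $t$ times a unit that is positive at $0$. Every other argument is close to some $a_i>0$. So for small $\Sigma$ and $\Delta$, the arguments stay in the polysector of Fact \ref{RG}(2) or in one of its faces $\{w_i=0\}$. By that fact and Taylor's formula, the resulting functions lie in $\cO_0$.

Finally, consider a generator coming from a chart $\pi$. By Remark \ref{rmks}(2), it is a linear combination of entries of $F_{\eps(\pi)}\circ\pi$ and of the corresponding matrix for the conjugate datum and its chart $\bar\pi$. By the chain rule, it suffices to treat the matrices $F_{\eps(\pi)}^{(k)}(w)$, where $w=\pi(y_i,y_j)$ and $\pi$ is extended to complex arguments. If $w$ vanishes on $\Lambda$, these matrices are constant. Otherwise $w=t^\nu\kappa(t,x)$ with $\arg\kappa(0)=\theta$ and $\nu$ independent of $N$, and we include this datum and this $w$ among those of Section \ref{stokes}.

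Since $t^N$ divides $w(t,x)-w(t,0)$, condition \eqref{polar} holds for large $N$. As $w(t,0)$ is the image under $\pi$ of a real arc tending to $0$, the sign of $p_{ab}$ is $\eps(\pi)(a,b)$. So the corresponding block of $F^{g_\eps}$ is $F_{\eps(\pi)}(w)$. To obtain its derivatives in $w$, consider the Euler vector field
\[
\mathcal E=\sum_i\left(t^{-N}P_i(t)+x_i\right)D_i
\]
of $\Lambda$. By the form of $\pi$, the function $\mathcal Ew$ is $w$ times a unit. Hence $(\mathcal Ew)^{-1}\mathcal E$ has coefficients in $\cO_0$, and it acts as $d/dw$ on functions of $w$.
\end{proof}

\subsection*{The case $m>1$}
By the analytic implicit function theorem, $y^*$ and $r$ are analytic on the open set $O:=\{\ell\circ y^*\ne0\}$ near $0$. Suppose that $r$ is nonzero along a sequence tending to $0$. Apply $(\ast)$ to this sequence and to $\ell\circ y^*$, obtaining a map $\tau$. By the inductive hypothesis, $\ell\circ y^*\circ\tau$ is a monomial times a unit. So $\tau$ maps each open orthant $W$ of a small box around $0$ into a single connected component of $O$.

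By the case $m=1$, the flat germ $r\circ\tau$ vanishes near $0$ on every line through $0$. By Baire's theorem, applied to the set of directions, it vanishes on a nonempty open subset of $W$. The Jacobian of $\tau$ is nonzero somewhere on this subset. So $r$ vanishes on a nonempty open subset of the component of $O$ containing $\tau(W)$, and hence on that whole component. Thus $r\circ\tau$ vanishes on every orthant and, by continuity, on the box. This contradicts the choice of the sequence. Theorem \ref{th:qa} is proved, and with it Theorem \ref{th:adapted} and the Main Theorem. \qed

\end{document}
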